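\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}

\title{Equivariant Szeg\H{o} kernels\\from a single peak section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $L$ be a Hermitian holomorphic line bundle over a connected
projective manifold $M$ of complex dimension $n$, with curvature
$-2\pi i\Omega$ for a K\"ahler form $\Omega$. Let a compact connected
Lie group $G$, of dimension $g$ and with Lie algebra $\fg$, act
holomorphically on $M$ and $L$, preserving the metric. We write
$\Phi:M\to\fg^*$ for the moment map of this linearization, and set
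$Z=\Phi^{-1}(0)$. Sections are integrated against $dV=\Omega^n/n!$.

For a dominant weight $\omega$, let $V_\omega$ be the corresponding
irreducible representation, $\chi_\omega$ its character, and
$H_{k,\omega}$ the $V_\omega$-isotypic part of $H^0(M,L^{\otimes k})$.
On the diagonal, the equivariant Szeg\H{o} kernel is the $G$-invariant
function
$$
\nu_{k,\omega}(p)=\sum_j|s_j(p)|^2\qquad(p\in M),
$$
where $\{s_j\}$ is any orthonormal basis of $H_{k,\omega}$. Our purpose
is to give a short elementary proof of the main theorem of Paoletti's
paper \cite[Theorem 1]{p}.

\begin{thm}\label{thm:main}
Assume that $0$ is a regular value of $\Phi$ and that the action on $Z$
is free. For $p\in Z$ put $a_0(p)=2^{g/2}/\vol(G\cdot p)$. For each
$\omega$ there are smooth, real, $G$-invariant functions
$a_l^{(\omega)}$ on $Z$, $l\ge1$, such that for every $N\ge1$
$$
\nu_{k,\omega}(p)=k^{n-g/2}\Big(\dim(V_\omega)^2\,a_0(p)
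+\sum_{l=1}^{N-1}k^{-l}a_l^{(\omega)}(p)+O(k^{-N})\Big)
$$
as $k\to+\infty$, uniformly in $p\in Z$.
\end{thm}

The complexification $\tilde G$ of $G$ preserves $H_{k,\omega}$, and
hence its base locus. This gives:

\begin{cor}
Under the same assumptions, $H_{k,\omega}$ has no base point in
$\tilde G\cdot Z$ when $k$ is large.
\end{cor}

Two companion results, Proposition 1 and Theorem 2 of \cite{p}, follow
with little extra work. Neither is used in the proof of Theorem
\ref{thm:main}. The first is obtained with an exponential rate, and
with no assumption on $Z$.

\begin{prop}\label{prop:decay}
On each compact subset of $M\setminus Z$ we have
$\nu_{k,\omega}=O(e^{-ck})$ uniformly, for some $c>0$.
\end{prop}

\begin{thm}\label{thm:dim}
Under the assumptions of Theorem \ref{thm:main}, there are differential
operators $S_j$ on $G$, of order at most $2j$ and independent of
$\omega$, such that
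$$
\dim H_{k,\omega}\sim\dim(V_\omega)^2\vol(Z/G)\,k^{n-g}
+\dim(V_\omega)\sum_{j\ge1}(S_j\chi_\omega)(1)\,k^{n-g-j}.
$$
\end{thm}

For trivial $G$, Theorem \ref{thm:main} is the expansion of Catlin and
Zelditch \cite{c}, \cite{z}. The earlier proofs of the general case
that I know all need more than this expansion. The one in \cite{p}
applies complex stationary phase to the Boutet de Monvel--Sj\"ostrand
parametrix \cite{bs}. Ma and Zhang \cite{mz} use analytic localization
for Dirac operators. The shortest arguments, \cite[\S4.3]{mz} and
\cite{p2}, average over $G$ an off-diagonal description of the full
kernel, taken from \cite{dlm} and \cite{sz} respectively; most of the
analysis then lies in the quoted result. The value of $a_0$ is already
in \cite{mz} and \cite{p2}, along with off-diagonal results that we do
not consider.

The proof below assumes no asymptotic result on Bergman or Szeg\H{o}
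kernels, and contains no oscillatory integral. We integrate over $G$
first, exactly, by Schur orthogonality. All that remains of the group
is a positive matrix weight, close to the identity, in a Gaussian
integral. A one-line recursion then produces a peak section along
$G\cdot p$ that represents evaluation at $p$ to any desired order. The
Catlin--Zelditch expansion, in the uniform norm, is proved as a special
case. Besides the Peter--Weyl theorem, we quote only the following two
standard facts.

\medskip
\noindent\textit{The complexified action} \cite{gs}. The map
$(u,\eta)\mapsto ue^{i\eta}$ is a diffeomorphism
$G\times\fg\to\tilde G$, and the actions on $M$ and $L$ extend
holomorphically to $\tilde G$. Let $\eta_M$ be the vector field induced
by $\eta\in\fg$, and let $\Phi^\eta=\langle\Phi,\eta\rangle$. Then, for
$q\in M$ and $0\ne\ell\in L_q$,
\begin{equation}\label{eq:moment}
d\Phi^\eta=\Omega(\eta_M,\cdot),\qquad
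\frac{d}{dt}\log|e^{it\eta}\ell|^2=-4\pi\,\Phi^\eta(e^{it\eta}q).
\end{equation}

\noindent\textit{H\"ormander's estimate} \cite{h}, \cite{d}. Let
$\Pi_k$ be the orthogonal projector onto $H^0(M,L^{\otimes k})$. For
all large $k$ and all smooth sections $S$ of $L^{\otimes k}$,
\begin{equation}\label{eq:hor}
\|S-\Pi_kS\|_{L^2}\le\|\bar\partial S\|_{L^2}.
\end{equation}

Several ideas come from earlier work. Peak sections are due to Tian
\cite{t}, and Liu and Lu \cite{ll} derived the full non-equivariant
expansion from them. Passing from a local approximate reproducing
kernel to the true one by (\ref{eq:hor}) is the method of Berman,
Berndtsson and Sj\"ostrand \cite{bbs}. The closest precursor is the
non-equivariant proof of Hezari, Kelleher, Seto and Xu \cite{hksx},
from which I take the polynomial perturbation of the Gaussian model on
a shrinking ball, and the use of parity. Since we reproduce values only
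at the centre of the ball, rotation invariance replaces their repeated
integration by parts. The behaviour of invariant sections along
$\tilde G$-orbits goes back to Guillemin and Sternberg \cite{gs}, and
was combined with Laplace's method in \cite{hk} and \cite{bgw}.

\begin{rem}
The remaining theorem of \cite{p}, Theorem 3, is a separate statement
about the ladder $\bigoplus_{m\ge1}H_{k,m\omega}$. It assumes that
$0\notin\Phi(M)$ and that the stabilizer $G_\omega$ acts freely on
$\Phi^{-1}(\mathbb{R}_+\omega)$. Taken literally, these hypotheses make
that set empty. Indeed, the stabilizer of any of its points lies in
$G_\omega$, so it is trivial and $\Phi$ is a submersion there; thus for
$\omega\neq0$ the set $\{t>0:t\omega\in\Phi(M)\}$ is both open and
compact. The ladder is then zero, and the statement holds trivially.
For if $s$ were a highest weight vector of weight $m\omega$, then
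$\nabla s=0$ at a maximum of $|s|$, and Kostant's formula
$\xi\cdot s=-\nabla_{\xi_M}s+2\pi ik\Phi^\xi s$ would give
$\Phi=m\omega/k$ there. We do not treat the variant on open subsets
\cite[Corollary 4]{p}, nor the extension to finite stabilizers
announced in \cite{p}.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

We begin with coordinates around the orbit of a point $p\in Z$. Give
$\fg$ the Euclidean norm $|\eta|^2=2|\eta_M(p)|^2$, and identify it
isometrically with $\mathbb{R}^g$. Write
$x=(\eta,z)\in\mathbb{R}^g\times\mathbb{C}^{n-g}$, let $du$ be the Haar
probability measure of $G$, and set
$$
U=\{(ue^{i\eta},z):u\in G,\ |x|<r\}\subseteq\tilde G\times\mathbb{C}^{n-g}.
$$

\begin{lem}\label{lem:chart}
For small $r$ there is a holomorphic map $\sigma:\{|z|<r\}\to M$ with
$\sigma(0)=p$, such that $(\gamma,z)\mapsto\gamma\sigma(z)$ identifies
$U$ biholomorphically with an open subset of $M$. Over $U$ there is a
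$G$-invariant holomorphic frame $e_L$ of $L$, and
$$
|e_L|^2=e^{-\varphi(x)},\qquad dV=\kappa(x)\,du\,dx,
$$
with $\varphi(x)=\pi|x|^2+O(|x|^3)$ and $\kappa(0)=1/a_0(p)$. When $p$
ranges over a small compact neighbourhood $Z'$ of a point in $Z$, we may
keep $r$ fixed and take $\varphi$, $\kappa$ smooth in $(p,x)$.
\end{lem}

\begin{proof}
Since $\Phi$ vanishes on $G\cdot p$, (\ref{eq:moment}) shows that
$T=T_p(G\cdot p)$ is orthogonal to $JT$, where $J$ is the complex
structure. We get an orthogonal sum $T_pM=T\oplus JT\oplus E$, in which
$E$ is complex of dimension $n-g$ and $d\Phi|_E=0$. Choose $\sigma$
affine in some holomorphic chart, with
$d_0\sigma:\mathbb{C}^{n-g}\to E$ unitary. The map
$(\gamma,z)\mapsto\gamma\sigma(z)$ is a local biholomorphism along the
compact set $G\times\{0\}$, and is injective on it by freeness. It is
therefore an open embedding of $U$ for small $r$. The orthogonal sum
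gives $\kappa(0)=2^{-g/2}\vol(G\cdot p)$.

By the curvature condition, a holomorphic frame of $\sigma^*L$ has
squared norm $\exp(-\operatorname{Re}Q(z)-\pi|z|^2+O(|z|^3))$, with $Q$
a holomorphic polynomial of degree at most two. Multiply this frame by
$e^{Q/2}$, and extend it to $U$ by
$e_L(\gamma\sigma(z))=\gamma\,e_L(\sigma(z))$. By (\ref{eq:moment}),
$$
\varphi(\eta,z)=\varphi(0,z)
+4\pi\int_0^1\Phi^\eta\big(e^{it\eta}\sigma(z)\big)\,dt,
$$
and the integrand is $t|\eta_M(p)|^2+O(|x|^3)$. This gives the
expansion of $\varphi$.

For $p\in Z'$, start from one chart and one frame of $L$, and from
orthonormal bases of $\fg$ and $E$ that vary smoothly with $p$. The
compactness argument, applied to
$(p,\gamma,z)\mapsto(p,\gamma\sigma(z))$, gives a common $r$.
\end{proof}

Fix $\omega$ and $N$, put $\eps=k^{-1/2}$, and let $k$ be large. All
constants below are independent of $k$ and of $p\in Z'$.

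Let $d=\dim V_\omega$, and let $\rho:G\to\mathrm{U}(d)$ be the dual of
$V_\omega$, extended holomorphically to $\tilde G$. For $d\times d$
matrices we use $\langle A,A'\rangle=\tr(AA'^*)$. By the Peter--Weyl
theorem, the functions on $G$ that are $V_\omega$-isotypic under left
translation are those of the form $\tr(\rho(u)A)$, and
\begin{equation}\label{eq:schur}
\int_G\tr(\rho(u)A)\,\overline{\tr(\rho(u)A')}\,du
=d^{-1}\langle A,A'\rangle.
\end{equation}
Thus a matrix-valued function $f(x)$ defines a $V_\omega$-isotypic
section over $U$,
$$
[f]=\tr\big(\rho(\gamma)f(x/\eps)\big)\,e_L^{\otimes k}
\qquad(\gamma=ue^{i\eta}).
$$
Every $s\in H_{k,\omega}$ equals $[f_s]$ on $U$, for a holomorphic
function $f_s$ of $z$ alone. Indeed, where $\gamma\in G$ this holds for
a unique $f_s(z)$, which is holomorphic by (\ref{eq:schur}). Both sides
are holomorphic in $\gamma$, and $G$ is a real form of $\tilde G$, so
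they agree on all of $U$.

Let $d\mu=e^{-\pi|x|^2}dx$, a probability measure. The matrix
$\rho(e^{i\eta})$ is positive Hermitian, so (\ref{eq:schur}) and the
substitution $x\mapsto\eps x$ give the exact formula
\begin{equation}\label{eq:product}
\int_U\big([f],[f']\big)\,dV
=c_k\int_{|x|<r/\eps}\langle f,W_\eps f'\rangle\,d\mu,
\end{equation}
where
$$
c_k^{-1}=d\,a_0(p)\,k^{n-g/2},\qquad
W_\eps(x)=\frac{\kappa(\eps x)}{\kappa(0)}\,
e^{\pi|x|^2-\varphi(\eps x)/\eps^2}\rho(e^{2i\eps\eta}).
$$
We write $\langle\cdot,\cdot\rangle_k$ for the $L^2$ product on $M$
divided by $c_k$, and $\|\cdot\|_k$ for its norm.

\begin{lem}\label{lem:weight}
On the ball $B=\{|x|\le\eps^{-1/3}\}$, the positive matrices
$W_\eps^{\pm1}$ are uniformly bounded, and
$$
W_\eps(x)=\sum_{l<N}\eps^lw_l(x)+O\big(\eps^N(1+|x|)^{3N}\big).
$$
Here $w_0=I$, and $w_l$ is a matrix polynomial in $x$ with the parity
of $l$, whose coefficients are smooth in $p$.
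\end{lem}

\begin{proof}
In real coordinates,
$\varphi(x)=\pi|x|^2+\sum_{|m|=3}x^m\varphi_m(x)$ with $\varphi_m$
smooth. The scalar exponent in $W_t$ is then
$-t\sum x^m\varphi_m(tx)$. So $W_t$ is smooth across $t=0$, $W_0=I$, and
the $t$-derivatives at $0$ are polynomials in $x$. For $|t|\le\eps$ and
$x\in B$ we have $|tx|\le\eps^{2/3}$ and $|t||x|^3\le1$. Hence
$W_t^{\pm1}=O(1)$ and $\partial_t^NW_t=O((1+|x|)^{3N})$, and Taylor's
formula in $t$ applies. The parity follows from $W_{-t}(-x)=W_t(x)$.
\end{proof}

In particular, if a section $s$ equals $[f]$ on $U$, then
\begin{equation}\label{eq:local}
\int_B|f|^2\,d\mu\le C\|s\|_k^2.
\end{equation}
If moreover $f$ is a holomorphic function of $z$ alone on $|x|<1$, then
by Cauchy's estimates each Taylor coefficient of $f$ at $0$ is
$O(\|s\|_k)$.

We now construct the peak section. For a polynomial $q(x)$, let $Pq$ be
its orthogonal projection in $L^2(\mu)$ onto the holomorphic polynomials
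in $z$; on matrices, $P$ acts entrywise. The projection exists because
the rotations $z\mapsto e^{i\theta}z$ show that $q\perp z^\alpha$ when
$|\alpha|>\deg q$. It preserves parity. Define
\begin{equation}\label{eq:rec}
K_0=I,\qquad K_l=-P(w_1K_{l-1}+w_2K_{l-2}+\dots+w_lK_0),
\end{equation}
and put $K=\sum_{l<N}\eps^lK_l$. Each $K_l$ is a holomorphic matrix
polynomial with the parity of $l$, smooth in $p$. By Lemma
\ref{lem:weight} and (\ref{eq:rec}), the polynomial
$q=\sum_{i+j<N}\eps^{i+j}w_iK_j$ satisfies
\begin{equation}\label{eq:q}
Pq=I,\qquad W_\eps K=q+O\big(\eps^N(1+|x|)^C\big)\quad\text{on }B.
\end{equation}
Its coefficients are bounded, and its degree is at most some fixed $D$.

Fix a smooth function $\beta_0:\mathbb{R}\to[0,1]$, supported in
$(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, and let
$\beta(x)=\beta_0(\eps^{1/3}|x|)$. Where $\beta\ne1$ we have
$|x|\ge\frac12\eps^{-1/3}$, and for all $C$ and $m$
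\begin{equation}\label{eq:tail}
\int_{|x|\ge\frac12\eps^{-1/3}}(1+|x|)^C\,d\mu=O(\eps^m).
\end{equation}
Let $A$ be a matrix in a fixed bounded set; Theorem \ref{thm:main}
needs only $A=I$. Our peak section is
$$
S=[\beta KA],
$$
extended by zero. It is smooth on $M$ and $V_\omega$-isotypic.

\begin{lem}\label{lem:rep}
For $s\in H_{k,\omega}$ we have
$\langle s,S\rangle_k=\langle f_s(0),A\rangle+O(\eps^N\|s\|_k)$.
\end{lem}

\begin{proof}
Let $F$ be the Taylor polynomial of degree $D$ of $f_s$ at $0$. Its
coefficients are $O(\|s\|_k)$. Modulo $O(\eps^N\|s\|_k)$,
$$
\langle s,S\rangle_k
\equiv\int\beta\,\langle f_s,qA\rangle\,d\mu
=\int\beta\,\langle F,qA\rangle\,d\mu
\equiv\int\langle F,qA\rangle\,d\mu.
$$
The first step follows from (\ref{eq:product}), (\ref{eq:q}),
(\ref{eq:local}) and the Cauchy--Schwarz inequality. In the second, the
Taylor series of $f_s$ converges uniformly on $B$, and its terms of
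degree greater than $D$ contribute nothing, because $\beta\,d\mu$ is
also invariant under $z\mapsto e^{i\theta}z$. The third step is
(\ref{eq:tail}). Since $Pq=I$, the last integral equals
$\int\langle F,A\rangle\,d\mu=\langle f_s(0),A\rangle$.
\end{proof}

To conclude, define $\Lambda\in H_{k,\omega}$ by the condition
$\langle s,\Lambda\rangle_k=\langle f_s(0),A\rangle$ for all
$s\in H_{k,\omega}$. As $\Pi_k$ commutes with $G$, we have
$\Pi_kS\in H_{k,\omega}$. Lemma \ref{lem:rep} therefore says that
$\|\Lambda-\Pi_kS\|_k=O(\eps^N)$.

The section $[KA]$ is holomorphic on $U$, so in $\bar\partial S$ only
the cutoff $\beta(x/\eps)$ is differentiated, and its differential is
$O(\eps^{-2/3})$. By (\ref{eq:product}), Lemma \ref{lem:weight} and
(\ref{eq:tail}), $\|\bar\partial S\|_k=O(\eps^N)$. Now (\ref{eq:hor})
gives
$$
\|\Lambda-S\|_k=O(\eps^N).
$$
On $U$ we have $\Lambda-S=[f_\Lambda-\beta KA]$, and $\beta=1$ on
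$|x|<1$. The remark after (\ref{eq:local}) then yields
$f_\Lambda(0)=K(0)A+O(\eps^N)$. By Parseval's identity,
$$
c_k\sum_j|\langle f_{s_j}(0),A\rangle|^2=\|\Lambda\|_k^2
=\langle f_\Lambda(0),A\rangle.
$$
For odd $l$, $K_l(0)=0$ by parity. Replacing $N$ by $2N$, we obtain
\begin{equation}\label{eq:final}
\sum_j|\langle f_{s_j}(0),A\rangle|^2
=d\,a_0(p)\,k^{n-g/2}
\Big(\sum_{l<N}k^{-l}\langle K_{2l}(0)A,A\rangle+O(k^{-N})\Big).
\end{equation}

Take $A=I$. Since $|s(p)|=|\tr f_s(0)|$, the left side is
$\nu_{k,\omega}(p)$. Since $\tr K_0=d$, this is the asserted expansion,
uniformly on $Z'$, with the smooth coefficients
$$
a_l^{(\omega)}(p)=d\,a_0(p)\,\tr K_{2l}(0).
$$
The coefficients of an asymptotic expansion are unique. They are
therefore independent of all choices, and they are real and
$G$-invariant because $\nu_{k,\omega}$ is. Finitely many sets $Z'$
cover $Z$, and the proof is complete.\qed

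\section{Proof of Theorem \ref{thm:dim}}

We have $\dim H_{k,\omega}=\int_M\nu_{k,\omega}\,dV$. By Proposition
\ref{prop:decay}, which is proved independently below, it is enough to
integrate over a small neighbourhood of $Z$. The normal space to $Z$ at
$p$ is $JT$. So $(p,\eta)\mapsto e^{i\eta}p$ parametrizes such a
neighbourhood, and $dV=\tau(p,\eta)\,d\eta\,dV_Z(p)$ with $\tau$ smooth
and $\tau(p,0)=2^{-g/2}$.

For $A=\rho(e^{i\eta})$ and $|\eta|<r$, formula (\ref{eq:final}) becomes
$$
\nu_{k,\omega}(e^{i\eta}p)=d\,a_0(p)\,k^{n-g/2}e^{-k\varphi(\eta,0)}
\Big(\sum_{l<N}k^{-l}\tr\big(K_{2l}(0)\rho(e^{2i\eta})\big)
+O(k^{-N})\Big).
$$
As $\varphi(\eta,0)=\pi|\eta|^2+O(|\eta|^3)$, Laplace's method on a
small ball gives, for smooth $F$,
$$
\int e^{-k\varphi(\eta,0)}F(\eta)\,d\eta
\sim k^{-g/2}\sum_{m\ge0}k^{-m}(D_mF)(0).
$$
Here $D_0=1$, and $D_m$ is a differential operator of order at most
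$2m$, smooth in $p$. Integrating over $Z$ with a partition of unity, we
get an expansion of $\dim H_{k,\omega}$ in the powers $k^{n-g-j}$.
Since $Z\to Z/G$ is a Riemannian submersion, the leading coefficient is
$$
d^2\int_Z\frac{dV_Z(p)}{\vol(G\cdot p)}=d^2\vol(Z/G).
$$

It remains to see how $\omega$ enters. It occurs in $W_\eps$ only
through $\rho(e^{2i\eps\eta})$. Each coefficient of $w_l$ is therefore
of the form $\rho(X)$, where $X$ is independent of $\omega$ and has
degree at most $l$ in the enveloping algebra of $\fg\otimes\mathbb{C}$.
By (\ref{eq:rec}) the same holds for $K_l$. Hence the coefficient of
$k^{n-g-j}$ is $d\,\tr\rho(X_j)$, with $X_j$ independent of $\omega$ and
of degree at most $2j$. Since $\tr\rho(u)=\chi_\omega(u^{-1})$, it has
the form $d\,(S_j\chi_\omega)(1)$.\qed

\section{Proof of Proposition \ref{prop:decay}}

Let $q\in M$, and let $\ell\in L_q$ be a unit vector. As in Section 1,
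the Peter--Weyl theorem and analytic continuation give matrices $A_j$
such that
$s_j(\gamma q)=\tr(\rho(\gamma)A_j)\,(\gamma\ell)^{\otimes k}$ for all
$\gamma\in\tilde G$. Averaging the invariant function $\nu_{k,\omega}$
over $G$ and using (\ref{eq:schur}), we find
$$
\nu_{k,\omega}(\gamma q)
=d^{-1}|\gamma\ell|^{2k}\sum_j|\rho(\gamma)A_j|^2.
$$
Comparison with the case $\gamma=1$ gives
$$
\nu_{k,\omega}(q)\le\|\rho(\gamma)^{-1}\|^2\,|\gamma\ell|^{-2k}\,
\sup_M\nu_{k,\omega}.
$$
The supremum is $O(k^{2n})$. This follows from the mean value
inequality on coordinate balls of radius $1/k$, on which the metric of
$L^{\otimes k}$ varies by a bounded factor.

If $\Phi(q)\ne0$, choose $\eta$ with $\Phi^\eta(q)<0$. By
(\ref{eq:moment}), $|\gamma\ell|>1$ for $\gamma=e^{it\eta}$ with $t>0$
small. For this fixed $\gamma$, the quantity $|\gamma\ell|$ stays above
a constant larger than $1$ as $q$ varies in a small neighbourhood. The
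decay is thus exponential and locally uniform on $M\setminus Z$.\qed

\end{document}
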